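\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\UU}{\mathcal U}
\newcommand{\Yh}{\widehat Y}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
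\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Lipschitz rigidity without local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p<1<r<\infty$. We prove that every quasi-Banach space which is
Lipschitz isomorphic to $(\bigoplus_n\ell_p^n)_r$ is linearly isomorphic
to it. Thus the Besov spaces $B^s_{p,r}(\mathbb T^d)$ are determined by
their Lipschitz structure. They appear to be the first nonlocally convex
spaces known to have this property. We also prove a general
linearization theorem: if a separable quasi-Banach space has a closed
unit ball in its Banach envelope, and the envelope has the
Radon--Nikod\'ym property, then the space is linearly bi-embeddable with
each of its Lipschitz copies. Finally, every quasi-Banach space Lipschitz
isomorphic to $\ell_p$ has Banach envelope isomorphic to $\ell_1$, and it
is isomorphic to $\ell_p$ when the distortion is small.
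\end{abstract}

\maketitle

\section{Introduction}

\noindent Scalars are real, and the exponents $0<p<1<r<\infty$ remain
fixed. A \emph{Lipschitz isomorphism} between quasi-Banach spaces is a
bijection $F$ whose \emph{distortion} $\Lip(F)\Lip(F^{-1})$, computed
with the quasi-norms, is finite. A quasi-Banach space $Y$ has a
\emph{unique Lipschitz structure} if every quasi-Banach space Lipschitz
isomorphic to $Y$ is linearly isomorphic to $Y$.

Heinrich and Mankiewicz \cite{HM} used differentiation to show that many
Banach spaces, among them $\ell_r$ and $L_r$, have this property. Outside
local convexity the main results have been negative. Albiac and Kalton
\cite{AK} found separable quasi-Banach spaces without a unique Lipschitz
structure. Albiac, Ansorena and C\'uth \cite{AAC} showed that the
Lipschitz-free $p$-space over any infinite-dimensional Banach space is
such an example. Moreover, every nonlocally convex quasi-Banach space
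contains a nowhere differentiable Lipschitz curve \cite{AAW}, and the
lack of a positive linearization theory is pointed out in
\cite[Section~1]{AAC2}.

Our main result shows that rigidity does occur, and in a classical scale
of spaces. Put
\[
 Y_{p,r}=\Bigl(\bigoplus_{n=1}^\infty\ell_p^n\Bigr)_r .
\]
This space is not locally convex, and it is isomorphic to each of the
Besov spaces $B^s_{p,r}(\mathbb T^d)$.

\begin{theoremintro}\label{thm:A}
The space $Y_{p,r}$ has a unique Lipschitz structure.
\end{theoremintro}

No basis, lattice structure or approximation property is assumed on the
other space. We know of no earlier example of a nonlocally convex space
with a unique Lipschitz structure.

The first step of the proof applies much more widely. Call a separable
quasi-Banach space with separating dual \emph{regular} if its unit ball
is closed in its Banach envelope and the envelope has the
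Radon--Nikod\'ym property. Examples include $\ell_p$, $Y_{p,r}$, the
Hardy space $H_p$ and the Schatten class $S_p$.

\begin{theoremintro}\label{thm:B}
If a quasi-Banach space $X$ is Lipschitz isomorphic to a regular space
$Y$, then each of $X$ and $Y$ is linearly isomorphic to a closed subspace
of the other.
\end{theoremintro}

For $\ell_p$ we do not settle the uniqueness problem, but we prove the
following.

\begin{theoremintro}\label{thm:C}
Let $X$ be a quasi-Banach space Lipschitz isomorphic to $\ell_p$. Then
$X$ embeds linearly into $\ell_p$, and its Banach envelope is isomorphic
to $\ell_1$. There is $D_p>1$, depending only on $p$, such that $X$ is
isomorphic to $\ell_p$ whenever the distortion is at most $D_p$.
\end{theoremintro}

Two parts of the Heinrich--Mankiewicz argument break down without
convexity. The first is the existence of derivatives, which we recover by
differentiating in the envelope. For curves in spaces with a boundedly
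complete basis, such derivatives were obtained by Albiac and Ansorena;
see \cite[Section~1]{AAW}. The second is the averaging that turns a
Lipschitz retraction into a linear projection. We replace the retraction
by a linear quotient map, defined on an ultrapower, which has a Lipschitz
section. A derivative of a section is again a section, so nothing has to
be averaged. The idea of obtaining linear quotients of ultrapowers from
affine approximation is due to Bates, Johnson, Lindenstrauss, Preiss and
Schechtman \cite{BJLPS}, and Lipschitz sections between Banach spaces
were linearized by Godefroy and Kalton \cite{GK}.

Section~\ref{sec:prelim} lists the results that we quote.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:diff}.
Section~\ref{sec:local} produces the finite-dimensional factorizations
needed for Theorem~\ref{thm:A}, and Section~\ref{sec:block} assembles
them. Section~\ref{sec:ellp} deals with $\ell_p$, and
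Section~\ref{sec:appl} contains applications.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a quasi-Banach space with closed unit ball $B_X$. Put
\[
 \norm{x}_c=\inf\Bigl\{\sum_{i=1}^n\norm{x_i}:x=\sum_{i=1}^nx_i\Bigr\}.
\]
This seminorm is a norm exactly when $X^*$ separates points. Its
completion is then the \emph{Banach envelope} $\widehat X$, which has the
same dual as $X$. We regard $X$ as a subset of $\widehat X$ and set
$\norm u=\infty$ for $u\in\widehat X\setminus X$. Applying a Lipschitz
map $F\colon X\to Y$ along the partial sums of a decomposition of $x-x'$
gives
\begin{equation}\label{eq:envelope}
 \norm{Fx-Fx'}_c\leq\Lip(F)\norm{x-x'}_c .
\end{equation}

The ball $B_X$ is closed in $\widehat X$ if and only if $\norm{\cdot}$ is
lower semicontinuous on $\widehat X$. The envelopes of $\ell_p$ and
$Y_{p,r}$ are isometrically $\ell_1$ and $(\bigoplus_n\ell_1^n)_r$. For
the latter, note that a finitely supported vector $(y_n)$ is a convex
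combination of vectors of the form $(\pm\norm{y_n}_1e_{j_n})_n$. Both
spaces are therefore regular, by Fatou's lemma. Their quasi-norms satisfy
$\norm{x+y}^p\leq\norm x^p+\norm y^p$. As in Banach spaces, an operator
$T$ on such a $p$-Banach space is invertible if $\norm{T-\Id}<1$.

We use two differentiation theorems. The first is due to Aronszajn,
Christensen and Mankiewicz.

\begin{theorem}[{\cite[Theorem~6.42]{BL}}]\label{thm:gateaux}
A Lipschitz map from a separable Banach space into a Banach space with
the Radon--Nikod\'ym property is G\^ateaux differentiable at some point.
\end{theorem}

The second holds for all separable asymptotically uniformly smooth
spaces. We state the case we need.

\begin{theorem}[\cite{JLPS}]\label{thm:JLPS}
Let $E$ be a closed subspace of an $\ell_r$-sum of finite-dimensional
normed spaces, let $f$ be a Lipschitz map from $E$ into a
finite-dimensional normed space, and let $\varepsilon>0$. There are
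$u\in E$, $\delta>0$ and a bounded linear map $L$ such that
\[
 \norm{f(u+h)-f(u)-Lh}\leq\varepsilon\norm h\qquad(\norm h\leq\delta).
\]
\end{theorem}

\begin{theorem}[Local liftings]\label{thm:lifting}
Let a closed subspace $V$ of a Banach space $E$ be a Lipschitz retract of
$E$, and let $q\colon E\to E/V$ be the quotient map. There is $C$ such
that every finite-dimensional subspace $Z\subseteq E/V$ admits a linear
map $s\colon Z\to E$ with $qs=\Id_Z$ and $\norm s\leq C$.
\end{theorem}

\begin{proof}
By Lindenstrauss's theorem \cite{L} and local reflexivity, $V$ is locally
complemented; see \cite[Chapter~7]{BL} and \cite[Section~3]{K84}. That
is, every finite-dimensional $E_0\subseteq E$ admits a linear map
$T\colon E_0\to V$ which fixes $E_0\cap V$, with a bound independent of
$E_0$. Choose $E_0$ with $q(E_0)=Z$ and $B_Z\subseteq q(2B_{E_0})$, and
put $s(qe)=e-Te$.
\end{proof}

Pe\l czy\'nski's decomposition method \cite{P} does not use convexity. We
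need the following form: if $Z\simeq\ell_r(Z)$ and each of $X$ and $Z$ is
isomorphic to a complemented subspace of the other, then $X\simeq Z$.
We also use that infinite-dimensional complemented subspaces of $\ell_1$
are isomorphic to $\ell_1$ \cite{P}.

Fix a free ultrafilter $\UU$ on $\NN$. We write $E_\UU$ for the
ultrapower of a Banach space $E$, and $[y_k]$ for the class of a bounded
sequence. The lattice $(\ell_r)_\UU$ is isometric to a lattice $L_r(\mu)$
\cite{H}. Hence $(\ell_r(\ell_1^N))_\UU=L_r(\mu;\ell_1^N)$ for every $N$,
and
\begin{equation}\label{eq:ultra}
 \norm{[y_k]}_{L_r(\mu;\ell_p^N)}=\lim_\UU\norm{y_k}_{\ell_r(\ell_p^N)}.
\end{equation}
Indeed, on the unit sphere of $\RR^N$ the function $\norm\cdot_p$ is a
uniform limit of lattice-linear expressions.

\section{Differentiation in the Banach envelope}\label{sec:diff}

The next result puts a Lipschitz isomorphism into a normal form. The
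point of differentiation need not belong to the original space.

\begin{proposition}[Normal form]\label{prop:normal}
Let $Y$ be regular, and let $X_0$ be Lipschitz isomorphic to $Y$ with
distortion $D$. There are a closed subspace $V\subseteq\Yh$ and a
bijection $F\colon V\to\Yh$ with $F(0)=0$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $X_0$ has a separating dual, and some linear isomorphism of
$\widehat{X_0}$ onto $V$ restricts to an isomorphism of $X_0$ onto the
subspace $X=V\cap Y$ of $Y$;
\item for all $u,v\in V$, with infinite values allowed in the second line,
\begin{align*}
 D^{-1}\norm{u-v}_c&\leq\norm{Fu-Fv}_c\leq D\norm{u-v}_c,\\
 D^{-1}\norm{u-v}&\leq\norm{Fu-Fv}\leq D\norm{u-v};
\end{align*}
\item $F(tv)/t\to v$ in $\Yh$ as $t\to0$, for every $v\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize the Lipschitz isomorphism $F_0\colon X_0\to Y$ so that
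$F_0(0)=0$ and
\[
 \norm{x-x'}\leq\norm{F_0x-F_0x'}\leq D\norm{x-x'}.
\]
By \eqref{eq:envelope}, the same inequalities hold for $\norm\cdot_c$.
So $\norm\cdot_c$ is a norm on $X_0$, and $F_0$ extends to a bijection
$\widehat{X_0}\to\Yh$ which still satisfies them.

Let $\norm\cdot_*$ be the Minkowski functional of the closure of
$B_{X_0}$ in $\widehat{X_0}$. It is lower semicontinuous. We claim that
\begin{equation}\label{eq:star}
 \norm{u-v}_*\leq\norm{F_0u-F_0v}\leq D\norm{u-v}_*
 \qquad(u,v\in\widehat{X_0}).
\end{equation}
If $\norm{u-v}_*<a$, choose $x_n,h_n\in X_0$ with $\norm{h_n}\leq a$ such
that $x_n\to v$ and $h_n\to u-v$ in the envelope. The vectors
$F_0(x_n+h_n)-F_0(x_n)$ lie in the closed set $DaB_Y$, and so does their
limit $F_0u-F_0v$. This proves the right inequality. The same argument
for $F_0^{-1}$ proves the left one. In particular, if $\norm u_*<\infty$,
then $F_0u\in Y$. Hence $u\in X_0$ and
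\begin{equation}\label{eq:star2}
 \norm u_*\leq\norm u\leq\norm{F_0u}\leq D\norm u_* .
\end{equation}

By Theorem~\ref{thm:gateaux}, $F_0$ has a G\^ateaux derivative
$S\colon\widehat{X_0}\to\Yh$ at some $u_0\in\widehat{X_0}$. It satisfies
$\norm h_c\leq\norm{Sh}_c\leq D\norm h_c$, so its range $V$ is closed. By
\eqref{eq:star} and lower semicontinuity, $\norm{Sh}\leq D\norm h_*$. For
the reverse estimate, put
\[
 h_t=\frac{F_0^{-1}(F_0u_0+tSh)-u_0}{t}.
\]
Then $\norm{h_t}_*\leq\norm{Sh}$ by \eqref{eq:star}, and
\[
 \norm{h_t-h}_c\leq
 \Bigl\lVert Sh-\frac{F_0(u_0+th)-F_0u_0}{t}\Bigr\rVert_c
 \longrightarrow0\qquad(t\to0).
\]
Thus $\norm h_*\leq\norm{Sh}\leq D\norm h_*$ for all
$h\in\widehat{X_0}$. With \eqref{eq:star2}, this proves (i). The map
$F(Sh)=F_0(u_0+h)-F_0u_0$ satisfies (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:normal} we may assume that $X=V\cap Y$. The
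envelope of $X$ is $V$, with an equivalent norm, and $B_X=V\cap B_Y$ is
closed in $V$. Thus $X$ is regular too, and the roles of $X$ and $Y$ can
be exchanged.
\end{proof}

\section{Linearization without convexity}\label{sec:local}

In this section and the next, $Y=Y_{p,r}$, and $V$, $X$, $F$, $D$ are as
in Proposition~\ref{prop:normal}. Let $e_{n,j}$, $j\leq n$, be the unit
vectors of the $n$th block. Let $P_I$ be the projection onto the blocks
indexed by $I\subseteq\NN$, and put $P_m=P_{[1,m]}$.

The space $\Yh$ is reflexive, and on bounded sets its weak topology is
that of coordinatewise convergence. Hence $B_Y$ and $B_X=V\cap B_Y$ are
weakly compact and weakly metrizable. Since $X^*=V^*$, bounded
finite-rank operators on $X$ are weak-to-norm continuous.

A \emph{rescaling} of $F$ is a map $v\mapsto(F(u+tv)-Fu)/t$, where
$u\in V$ and $t>0$. It is a bijection $V\to\Yh$ which fixes $0$ and
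satisfies Proposition~\ref{prop:normal}(ii). Its inverse is the
corresponding rescaling of $F^{-1}$ at $Fu$.

\subsection{A quotient map with a Lipschitz section}

Put
\[
 \BB=\{[y_k]\in\Yh_\UU:y_k\in B_Y\text{ for all }k\}.
\]
This set is closed, since $[z_k]\in\BB$ if and only if
$\lim_\UU\dist_{\Yh}(z_k,B_Y)=0$. It is balanced, and
$\BB+\BB\subseteq2^{1/p}\BB$.

\begin{lemma}\label{lem:section}
There are a bounded linear map $Q\colon\Yh_\UU\to V$ and a linear map
$J\colon X\to\Yh_\UU$ such that
\[
 QJ=\Id_X,\qquad Q(\BB)\subseteq DB_X,\qquad J(B_X)\subseteq D\BB.
\]
Each coordinate of $Q$ has the form $[y_k]\mapsto\lim_\UU\phi_k(y_k)$,
where $\phi_k\in\Yh^*$ and $\norm{\phi_k}\leq D+1$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:JLPS} to $P_kF^{-1}$ with $\varepsilon=1/k$. We
obtain a rescaling $F_k$ of $F$ and a linear map
$L_k\colon\Yh\to P_k\Yh$ such that
\[
 \norm{P_kF_k^{-1}y-L_ky}_c\leq\norm y_c/k\qquad(\norm y_c\leq k).
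\]
In particular, $\norm{L_k}\leq D+1$. Let $Q[y_k]$ be the weak limit of
$F_k^{-1}y_k$ along $\UU$. This is a well-defined $D$-Lipschitz map into
$V$. It sends $\BB$ into $DB_X$, because $B_X$ is weakly closed. For
every $m$,
\[
 P_mQ[y_k]=\lim_\UU P_mL_ky_k .
\]
Hence $Q$ is linear and its coordinates have the stated form.

The map $\Sigma\colon V\to\Yh_\UU$, $\Sigma v=[F_kv]$, is Lipschitz, and
$Q\Sigma=\Id_V$. We now differentiate it. Let $\norm y_r$ be the
$\ell_r$-norm of the family of all coordinates of $y$, and define
$\theta\in(0,1)$ by $1=\theta/p+(1-\theta)/r$. H\"older's inequality,
used within each block and then across blocks, gives
\[
 \norm y_r\leq\norm y_c\leq\norm y^\theta\norm y_r^{1-\theta}.
\]
So the inclusion induces a contraction
$\iota\colon\Yh_\UU\to(\ell_r)_\UU$ with
\begin{equation}\label{eq:holder}
 \norm z_{\Yh_\UU}\leq\norm{\iota z}^{1-\theta}\qquad(z\in\BB).
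\end{equation}
As $(\ell_r)_\UU$ is reflexive, $\iota\Sigma$ is G\^ateaux differentiable
at some $v_0\in V$. For $x\in X$, the quotients
\[
 z_t=\frac{\Sigma(v_0+tx)-\Sigma v_0}{t}
\]
lie in $D\norm x\BB$ and satisfy $Qz_t=x$. Since $\iota z_t$ converges as
$t\to0$, \eqref{eq:holder} shows that $(z_t)$ is Cauchy. Let
$Jx\in D\norm x\BB$ be its limit. Then $QJx=x$. Finally, $\iota J$ is
linear, and $\iota$ is injective on the span of $\BB$ by
\eqref{eq:holder}. Thus $J$ is linear.
\end{proof}

\subsection{Finite-rank approximations}

We first replace the ultrapower by a space of functions with values in a
finite-dimensional $\ell_p$-space.

\begin{lemma}\label{lem:compress}
Let $H\subseteq B_X$ be finite, $m\in\NN$ and $\varepsilon>0$. There are
$N\in\NN$ and operators $U\colon X\to L_r(\mu;\ell_p^N)$ and
$W\colon L_r(\mu;\ell_p^N)\to X$, of norm at most $D$, such that
\[
 \norm{WUx-x}\leq\varepsilon\quad(x\in H),\qquad
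 \norm{P_m(WU-\Id)}\leq\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. For $y\in Y$, let $y^{(M)}$ be obtained by keeping the $M$
coordinates of largest modulus in each block, with ties decided by
position. A discarded coordinate of the block $y_n$ has modulus at most
$M^{-1/p}\norm{y_n}_p$. Using this and $r\geq p$, we get, for $M<M'$,
\begin{equation}\label{eq:truncate}
\begin{gathered}
 \norm{y-y^{(M)}}_c\leq M^{1-1/p}\norm y,\\
 \norm{y^{(M')}-y^{(M)}}^r\leq\norm{y^{(M')}}^r-\norm{y^{(M)}}^r .
\end{gathered}
\end{equation}
For $x\in H$, write $Jx=[z_{x,k}]$ with $\norm{z_{x,k}}\leq D$, and put
$z_x^{(M)}=[z_{x,k}^{(M)}]$. By \eqref{eq:truncate}, $z_x^{(M)}\to Jx$.
The numbers $\lim_\UU\norm{z_{x,k}^{(M)}}$ are bounded and increase with
$M$. So \eqref{eq:truncate} allows us to fix $M$ with
\begin{equation}\label{eq:layers}
 z_x^{(M')}-z_x^{(M)}\in\eta\BB\qquad(x\in H,\ M'>M).
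\end{equation}

Let $d=\dim P_mY$, and let $(\phi_{l,k})_k$, $1\leq l\leq d$, represent
the coordinates of $P_mQ$ as in Lemma~\ref{lem:section}. Put
$\rho_{k,n}=\max_{l,j}\abs{\phi_{l,k}(e_{n,j})}$. Since
$\Yh^*=(\bigoplus_n\ell_\infty^n)_{r'}$, where $r'$ is the conjugate
exponent, we have $\norm{(\rho_{k,n})_n}_{r'}\leq d(D+1)$.

Set $N=M\abs H+\lceil2/\eta\rceil^d$. For each $k$ and $n$, partition
$\{1,\ldots,n\}$ into at most $N$ classes so that:
\begin{itemize}[leftmargin=*]
\item each index in the support of the $n$th block of some
$z_{x,k}^{(M)}$, $x\in H$, forms a class by itself;
\item each function $j\mapsto\phi_{l,k}(e_{n,j})$ oscillates by at most
$\eta\rho_{k,n}$ on every class.
\end{itemize}
Let $\alpha_k\colon\Yh\to\ell_r(\ell_1^N)$ add up the coordinates in each
class. Let $\beta_k\colon\ell_r(\ell_1^N)\to\Yh$ place the coordinate of
each class at a chosen member of that class, and discard unused
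coordinates. Both maps are contractions, and they remain so when the
inner $\ell_1$-norms are replaced by $\ell_p$-quasi-norms. The map
$\beta_k\alpha_k$ fixes every $z_{x,k}^{(M)}$, and
\begin{equation}\label{eq:functionals}
 \abs{\phi_{l,k}(\beta_k\alpha_ky-y)}
 \leq\eta\sum_n\rho_{k,n}\norm{y_n}_1\leq\eta d(D+1)\norm y_c .
\end{equation}

Let $\alpha$ and $\beta$ be the induced maps on the ultrapowers, and put
$U=\alpha J$ and $W=Q\beta$. By \eqref{eq:ultra} and
Lemma~\ref{lem:section}, both have norm at most $D$. Moreover,
\[
 WU-\Id=Q(\beta\alpha-\Id)J .
\]
By \eqref{eq:functionals}, $\norm{P_m(WU-\Id)}\leq\eta d^{1+1/p}D(D+1)$.
For $x\in H$ and $M'>M$, \eqref{eq:layers} gives
\[
 (\beta\alpha-\Id)z_x^{(M')}
 =(\beta\alpha-\Id)\bigl(z_x^{(M')}-z_x^{(M)}\bigr)\in2^{1/p}\eta\BB .
\]
Letting $M'\to\infty$ and using that $\BB$ is closed, we obtain
$\norm{WUx-x}\leq2^{1/p}D\eta$. It remains to take $\eta$ small.
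\end{proof}

Consider finitely many disjoint sets of finite positive $\mu$-measure,
each of which is an atom or is atomless. The associated \emph{averaging
operator} $\EE$ replaces a function by its mean on each of these sets and
by zero elsewhere. It is a formally self-adjoint contraction on
$L_r(\mu)$ and on $L_{r'}(\mu)$. A set of finite measure is the union of
an atomless set and countably many atoms. Hence $\EE$ can be chosen
arbitrarily close to the identity on any finitely many functions in
$L_r(\mu)$ and $L_{r'}(\mu)$.

The norm of $\EE$ on $L_r(\mu;\ell_p^N)$ is not bounded independently of
$N$. The next lemma shows that this loss disappears after mapping into
$X$.

\begin{lemma}\label{lem:lyapunov}
If $W\colon L_r(\mu;\ell_p^N)\to X$ is bounded and $\EE$ is an averaging
operator, then $\norm{W\EE}\leq\norm W$.
\end{lemma}

\begin{proof}
Let $f$ be a simple function and let $m\in\NN$. The operator $P_mW$ is
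given by integration against finitely many functions in $L_{r'}(\mu)$.
Let $A$ be one of the atomless sets defining $\EE$, and suppose that $f$
takes the value $a_i$ on a proportion $\theta_i$ of $A$. By Lyapunov's
convexity theorem, there is a partition $(A_i)$ of $A$ with
\[
 \mu(A_i)=\theta_i\mu(A),\qquad
 P_mW(a1_{A_i})=\theta_iP_mW(a1_A)\quad(a\in\RR^N).
\]
Put $g=a_i$ on $A_i$, and do this for every such $A$. Put $g=f$ on the
atoms defining $\EE$, and $g=0$ elsewhere. Then $\norm g\leq\norm f$ and
$P_mWg=P_mW\EE f$. Hence $\norm{P_mW\EE f}\leq\norm W\norm f$. Now let
$m\to\infty$ and use the density of the simple functions.
\end{proof}

\begin{proposition}\label{prop:approx}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There are finite-rank operators $A_n\colon X\to X$ with
$\norm{A_n}\leq D^2$ such that $A_nx\to x$ for every $x\in X$, and
$\norm{P_m(A_n-\Id)}\to0$ for every $m$.
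\item For every finite-dimensional $E\subseteq X$ and $\varepsilon>0$,
there are operators $U\colon E\to Y$ and $W\colon Y\to X$, of norm at
most $2D$, with $\norm{WUx-x}\leq\varepsilon\norm x$ for $x\in E$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{lem:compress} with $m=n$, $\varepsilon=1/n$,
and $H$ the first $n$ terms of a dense sequence in $B_X$. Choose $\EE$ so
close to the identity on $U(H)$, and on the functions representing
$P_nW$, that
\[
 \norm{W(\EE-\Id)Ux}\leq1/n\quad(x\in H),\qquad
 \norm{P_nW(\EE-\Id)}\leq1/n .
\]
Put $A_n=W\EE U$. Lemma~\ref{lem:lyapunov} gives $\norm{A_n}\leq D^2$,
and both convergence assertions follow.

For (ii), apply Lemma~\ref{lem:compress} to a basis of $E$, with a
sufficiently small error. If $\EE$ is close enough to the identity on
$U(E)$, then $\norm{\EE U|_E}\leq2D$ and
$\norm{(W\EE U-\Id)|_E}\leq\varepsilon$. The range of $\EE$ is isometric
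to a finite $\ell_r$-sum of copies of $\ell_p^N$, hence to a
$1$-complemented subspace of $Y$.
\end{proof}

\subsection{Complemented copies of \texorpdfstring{$\ell_p^n$}{ell-p-n}}

\begin{lemma}\label{lem:copies}
Let $n\in\NN$, $\varepsilon>0$, and let $A$ be a bounded finite-rank
operator on $X$. There are $W\colon\ell_p^n\to X$ and
$U\colon X\to\ell_p^n$, of norm at most $4^{1/p}D$, with $UW=\Id$ and
$\norm{AW}\leq\varepsilon$.
\end{lemma}

\begin{proof}
Fix $N$ and put $\eta=2^{-1/p}/D$. Theorem~\ref{thm:JLPS}, applied to
$P_{\{N\}}F$, gives a rescaling $F'$ and a linear map
$L\colon V\to\ell_p^N$ with
\[
 \norm{P_{\{N\}}F'v-Lv}_p\leq\eta\norm v_c\qquad(\norm v_c\leq D).
\]
Thus $\norm{L|_X}^p\leq2D^p$. The vectors $x_i=(F')^{-1}e_{N,i}$ belong
to $DB_X$ and satisfy $\norm{Lx_i-e_i}_p^p\leq1/2$. Define
$W_0\colon\ell_p^N\to X$ by $W_0e_i=x_i$. Then
$\norm{LW_0-\Id}^p\leq1/2$, so $U_0=(LW_0)^{-1}L|_X$ satisfies
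$U_0x_i=e_i$ and $\norm{U_0}^p\leq4D^p$.

The set $A(DB_X)$ is totally bounded. So, if $N$ is large, there are
distinct indices $i_1,j_1,\ldots,i_n,j_n$ with
$\norm{A(x_{i_l}-x_{j_l})}\leq\varepsilon$ for all $l$. Put
$We_l=x_{i_l}-x_{j_l}$, and let $Ux$ consist of the coordinates
$i_1,\ldots,i_n$ of $U_0x$.
\end{proof}

\section{Blocking and the proof of Theorem~\ref{thm:A}}\label{sec:block}

We pass to global factorizations by a version of the blocking method of
Johnson and Zippin \cite{JZ}. Fix $(A_n)$ as in
Proposition~\ref{prop:approx} and put $K=2^{1/p}D^2$. The letter $C$
denotes constants depending only on $p$, $r$ and $D$.

\subsection{Operators supported on intervals}

\begin{definition}
An operator $T\colon X\to X$ is \emph{$\varepsilon$-supported} on an
interval $I\subseteq\NN$ if $\norm T\leq K$,
$\norm{T-P_IT}\leq\varepsilon$, and
\[
 \norm{Tx}\leq K\norm{P_Ix}+\varepsilon\norm x\qquad(x\in X).
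\]
\end{definition}

\begin{lemma}\label{lem:support}
For every $m\in\NN$ and $\varepsilon>0$ there is $n(m,\varepsilon)$ such
that, if $j,k\geq n(m,\varepsilon)$, then $A_k-A_j$ is
$\varepsilon$-supported on $(m,l]$ for all sufficiently large $l$.
\end{lemma}

\begin{proof}
Put $T=A_k-A_j$, so that $\norm T\leq K$. We claim that, for large $j$
and $k$,
\begin{equation}\label{eq:tail}
 \norm{Tx}\leq K\norm{x-P_mx}+\varepsilon/2\qquad(x\in B_X).
\end{equation}
Otherwise there are counterexamples $T_i$, $x_i$, with both indices of
$T_i$ tending to infinity and $x_i\to u\in B_X$ weakly. Since $T_iu\to0$,
we have $\norm{T_ix_i}\leq K\norm{x_i-u}+o(1)$. For $l\geq m$,
\[
 \norm{x_i-u}^p\leq\norm{P_l(x_i-u)}^p+\norm{x_i-P_mx_i}^p
 +\norm{u-P_lu}^p .
\]
Letting $i\to\infty$ and then $l\to\infty$ gives
$\norm{x_i-u}\leq\norm{x_i-P_mx_i}+o(1)$, a contradiction.

By \eqref{eq:tail}, the relatively weakly open sets
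\[
 \{x\in B_X:\norm{Tx}<K\norm{P_{(m,l]}x}+\varepsilon\}
\]
increase with $l$ and cover $B_X$. By compactness, they equal $B_X$ for
large $l$. Finally, $\norm{P_mT}$ is small for large $j,k$ by
Proposition~\ref{prop:approx}, and $\norm{T-P_lT}\to0$ as $l\to\infty$
because $T$ has finite rank.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $T_k$ be $\varepsilon_k$-supported on $I_k$, where
$\sum_k\varepsilon_k^p\leq1$ and each integer lies in at most two of the
intervals. Then $x\mapsto(T_kx)$ maps $X$ into $\ell_r(X)$, and
$(x_k)\mapsto\sum_kT_kx_k$ maps $\ell_r(X)$ into $X$, both with norm at
most $C$.
\end{lemma}

\begin{proof}
The first map has norm at most $2^{1/r}K+1$. For a finite sequence
$(x_k)$, at most two terms of $\sum_kP_{I_k}T_kx_k$ meet any block. Its
quasi-norm is therefore at most $C(\sum_k\norm{x_k}^r)^{1/r}$. The
remainder $\sum_k(T_k-P_{I_k}T_k)x_k$ has quasi-norm at most
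$\sup_k\norm{x_k}$.
\end{proof}

\subsection{The two factorizations}

\begin{proposition}\label{prop:XinY}
The identity of $X$ factors through $\ell_r(Y)$.
\end{proposition}

\begin{proof}
For fixed $j$, we have $\norm{A_nA_j-A_j}\to0$, since $A_j$ has finite
rank. Also $\norm{A_jA_n-A_j}\to0$, since $(A_n-\Id)x_n\to0$ weakly for
every sequence $(x_n)$ in $B_X$.

Put $\varepsilon_k=2^{-k/p}$. By Lemma~\ref{lem:support}, we can choose
increasing sequences $(m_k)$ and $(n_k)$, in the order
$m_1,n_1,m_2,n_2,\ldots$ and with $n_k\geq n(m_k,\varepsilon_k)$, such
that $T_k=A_{n_{k+1}}-A_{n_k}$ is $\varepsilon_k$-supported on
$(m_k,m_{k+2}]$ and
\[
 \norm{A_{n_k}A_{n_j}-A_{n_j}}\leq\varepsilon_k,\qquad
 \norm{A_{n_j}A_{n_k}-A_{n_j}}\leq\varepsilon_k\qquad(j<k).
\]
For $k\geq2$, the operator
$S_k=T_{k-1}+T_k+T_{k+1}=A_{n_{k+2}}-A_{n_{k-1}}$ then satisfies
$\norm{S_kT_k-T_k}\leq C\varepsilon_k$. Let $U_k$ and $W_k$ be given by
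Proposition~\ref{prop:approx}(ii) for $E=T_k(X)$ and $\varepsilon_k$.
Then
\[
 S_kW_kU_kT_k=T_k+R_k,\qquad\norm{R_k}\leq C\varepsilon_k .
\]
By Lemma~\ref{lem:sum}, the maps $x\mapsto(U_kT_kx)$ and
$(y_k)\mapsto\sum_kS_kW_ky_k$ are bounded from $X$ to $\ell_r(Y)$ and
from $\ell_r(Y)$ to $X$. Finite-rank operators also factor through $Y$.
Hence, for every $l\geq2$,
\[
 A_{n_l}+\sum_{k\geq l}S_kW_kU_kT_k=\Id+\sum_{k\geq l}R_k
\]
factors through $\ell_r(Y)$. For large $l$ this operator is invertible.
\end{proof}

\begin{proposition}\label{prop:YinX}
The identity of $Y$ factors through $X$.
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$ and put $\varepsilon_n=2^{-n/p}\varepsilon$. We
construct successive intervals $I_n$, operators $T_n$ which are
$\varepsilon_n$-supported on $I_n$, and operators
$W_n\colon\ell_p^n\to X$ and $U_n\colon X\to\ell_p^n$, of norm at most
$C$, with
\[
 U_nW_n=\Id,\qquad\norm{T_nW_n-W_n}\leq C\varepsilon_n .
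\]
At step $n$, take $m$ beyond the earlier intervals and put
$j=n(m,\varepsilon_n)$. Lemma~\ref{lem:copies} gives $U_n$ and $W_n$ with
$\norm{A_jW_n}\leq\varepsilon_n$. Choose $k>j$ with
$\norm{A_kW_n-W_n}\leq\varepsilon_n$, put $T_n=A_k-A_j$, and take $I_n$
from Lemma~\ref{lem:support}.

By Lemma~\ref{lem:sum}, the formulas
\[
 Wy=\sum_nT_nW_ny_n,\qquad Ux=(U_nT_nx)_n
\]
define operators $W\colon Y\to X$ and $U\colon X\to Y$ of norm at most
$C$. Let $y\in B_Y$, and put
\[
 x_l=T_lW_ly_l,\qquad s_n=\sum_{l\neq n}x_l,\qquad
 w=\sum_l(x_l-P_{I_l}x_l).
\]
Then $\norm{s_n}\leq C$, $\norm w\leq C\varepsilon$, and
$P_{I_n}s_n=P_{I_n}w$. The $n$th block of $UWy-y$ equals
$(U_nT_nx_n-y_n)+U_nT_ns_n$, so its quasi-norm is at most
$C(\varepsilon_n+\norm{P_{I_n}w})$. As the intervals are disjoint,
$\norm{UW-\Id}\leq C\varepsilon$. For small $\varepsilon$, $UW$ is
invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
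By Proposition~\ref{prop:normal}, it suffices to show that $X\simeq Y$.
Put $Z=\ell_r(Y)$, so that $Z\simeq\ell_r(Z)$. Placing the blocks of $Z$
inside distinct blocks of $Y$ shows that $Z$ is isometric to a
complemented subspace of $Y$. The decomposition method gives $Y\simeq Z$.
By Propositions~\ref{prop:XinY} and~\ref{prop:YinX}, each of $X$ and $Z$
is isomorphic to a complemented subspace of the other. Hence
$X\simeq Z\simeq Y$.
\end{proof}

\section{The space \texorpdfstring{$\ell_p$}{ell-p}}\label{sec:ellp}

The ball of $\ell_p$ is not weakly compact, and Theorem~\ref{thm:JLPS}
fails on $\ell_1$. We use instead a compactness principle which is
specific to $p<1$. Its proof combines a shift argument, in the spirit of
Kalton's interlacing graphs \cite{K07}, with a transfinite iteration.

\subsection{A compactness principle}

Let $\Delta(\Gamma)$ be the set of finitely supported probability
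measures on a set $\Gamma$, with the $\ell_1$-distance.

\begin{lemma}\label{lem:escape}
Let $\Psi\colon\Delta(\NN)\to\ell_1$ be $1$-Lipschitz, with values in
$B_{\ell_p}$. There are $\mu_k\in\Delta(\NN)$ such that
$\min\supp\mu_k\to\infty$ and $(\Psi\mu_k)$ converges in $\ell_1$.
\end{lemma}

For $p=1$, the inclusion map would be a counterexample.

\begin{proof}
Write $\lim_{\bar n}$ for the iterated limit
$\lim_{n_1,\UU}\lim_{n_2,\UU}\cdots$. Let $g_i(n_1,\ldots,n_i)$,
$0\leq i\leq N$, be bounded in $\ell_p$, and suppose that
$\lim_{n_i,\UU}g_i=0$ coordinatewise for $i\geq1$. A fixed vector and a
coordinatewise null family are asymptotically disjoint. Evaluating the
limits from the inside out therefore gives
\begin{equation}\label{eq:additive}
 \lim_{\bar n}\Bigl\lVert\sum_ig_i\Bigr\rVert_s^s
 =\sum_i\lim_{\bar n}\norm{g_i}_s^s\qquad(s=p,1).
\end{equation}

\emph{Step 1: extension of $\Psi$.} Identify $\NN$ with
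$\{0\}\times\NN\subseteq\omega_1\times\NN$, and call $\alpha$ the
\emph{level} of the point $(\alpha,L)$. For $0<\alpha<\omega_1$, fix
ordinals $\alpha_n<\alpha$ such that, for each $\beta<\alpha$, we have
$\alpha_n\geq\beta$ for all large $n$. We extend $\Psi$ to
$\Delta(\omega_1\times\NN)$ by recursion on the level. Let
\[
 \mu=\nu+\sum_{L=1}^Nt_L\delta_{(\alpha,L)},
\]
where $\nu$ is supported on levels below $\alpha$. The numbers
$\lambda_i=\sum_{L=i}^Nt_L/L$ are nonincreasing and have the same sum as
the $t_L$. Put
\[
 \mu[\bar n]=\nu+\sum_{i=1}^N\lambda_i\delta_{(\alpha_{n_i},n_i)},
 \qquad\Psi\mu=\lim_{\bar n}\Psi(\mu[\bar n]),
\]
the limit being coordinatewise. Appending zero coefficients $t_L$ does
not change this value. Since
$\norm{\mu[\bar n]-\mu'[\bar n]}_1\leq\norm{\mu-\mu'}_1$, the extension
remains $1$-Lipschitz and takes values in $B_{\ell_p}$.

\emph{Step 2: the error at one level.} We claim that
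\begin{equation}\label{eq:onelevel}
 \lim_{\bar n}\norm{\Psi(\mu[\bar n])-\Psi\mu}_1\leq\lambda_1^{1-p}.
\end{equation}
Let $f_i(n_1,\ldots,n_i)$ be the coordinatewise limit of
$\Psi(\mu[\bar n])$ in its last $N-i$ variables. Put $d_i=f_i-f_{i-1}$
and $c_i=\lim_{\bar n}\norm{d_i}_1$ for $1\leq i\leq N$. Then
$\Psi(\mu[\bar n])=\Psi\mu+\sum_id_i$. By \eqref{eq:additive}, the left
side of \eqref{eq:onelevel} equals $\sum_ic_i$, and $\sum_ic_i^p\leq1$.

Since $(\lambda_i)$ is nonincreasing, the measures $\mu[n_1,\ldots,n_N]$
and $\mu[n_2,\ldots,n_{N+1}]$ are at distance at most $2\lambda_1$. With
$d_0=d_{N+1}=0$, the difference of their images is
\[
 \sum_{i=1}^{N+1}\bigl(d_i(n_1,\ldots,n_i)-d_{i-1}(n_2,\ldots,n_i)\bigr).
\]
Applying \eqref{eq:additive} gives
$\sum_{i=1}^{N+1}\abs{c_i-c_{i-1}}\leq2\lambda_1$, where $c_0=c_{N+1}=0$.
Hence $c_i\leq\lambda_1$ for all $i$, and
$\sum_ic_i\leq\lambda_1^{1-p}\sum_ic_i^p\leq\lambda_1^{1-p}$.

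\emph{Step 3: descent through the levels.} Put
$A(\beta,m)=\Psi(\Delta(\{\beta\}\times[m,\infty)))$. Fix $\beta$ and
$m$, and define
\[
 \kappa(\mu)=\sum_{\alpha>\beta}
 \Bigl(\sum_L\frac{\mu(\alpha,L)}{L}\Bigr)^{1-p}.
\]
Suppose that each point of $\supp\mu$ has level above $\beta$ or lies in
$\{\beta\}\times[m,\infty)$. We show that
$\dist(\Psi\mu,A(\beta,m))\leq\kappa(\mu)$, by induction on the top level
$\alpha$ of $\mu$. This is clear if $\alpha=\beta$. Let $\alpha>\beta$.
When all the $n_i$ are large, the induction hypothesis applies to
$\mu[\bar n]$, and
\[
 \kappa(\mu[\bar n])\leq\kappa(\nu)+\sum_in_i^{p-1}.
\]
By \eqref{eq:onelevel}, the distance is at most
$\lambda_1^{1-p}+\kappa(\nu)=\kappa(\mu)$. In particular,
\begin{equation}\label{eq:descent}
 \dist(w,A(\beta,m))\leq L^{p-1}
 \qquad(w\in A(\alpha,L),\ \beta<\alpha,\ m\in\NN).
\end{equation}

\emph{Step 4: a common limit point.} The function
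\[
 h(w)=\sup_{\beta<\omega_1,\ m\in\NN}\dist(w,A(\beta,m))
\]
is finite and $1$-Lipschitz on $\ell_1$. Suppose that $h(w)<c$, and let
$L\in\NN$. For each $\alpha<\omega_1$, choose $w_\alpha\in A(\alpha,L)$
with $\norm{w_\alpha-w}_1<c$. Since $\ell_1$ is separable, one of these
points, say $w'$, is within $L^{p-1}$ of $w_\alpha$ for uncountably many
$\alpha$. By \eqref{eq:descent}, $h(w')\leq2L^{p-1}$.

Iterating with rapidly increasing $L$ gives a Cauchy sequence whose limit
satisfies $h=0$. That limit lies in the closure of $A(0,m)$ for every
$m$, as required.
\end{proof}

\subsection{The envelope and small distortions}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:normal} with $Y=\ell_p$. We may assume that
$X=V\cap\ell_p$, which proves the first assertion. Put $G=F^{-1}$, and
let $q\colon\ell_1\to\ell_1/V$ be the quotient map.

\emph{The envelope.} It suffices to show that $V$ is complemented in
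$\ell_1$. Put $G_k(y)=kG(y/k)$. By Proposition~\ref{prop:normal}(ii) and
(iii), $G_kv\to v$ in $\ell_1$ for $v\in V$. Define
\[
 Ry=G\Bigl(\lim_\UU F(G_ky)\Bigr)\qquad(y\in\ell_1),
\]
with a coordinatewise limit. Then $R$ is a retraction onto $V$, and it is
$D^3$-Lipschitz for both $\norm\cdot_1$ and $\norm\cdot_p$. Thus
$\sigma=\Id-R$ is Lipschitz for both, vanishes on $V$, and satisfies
$q\sigma=q$. In particular, $\sigma(a+V)$ is bounded in $\ell_p$ for
every $a\in\ell_p$.

Let $(a_i)$ be a dense sequence of finitely supported vectors in
$\ell_1$, and put $z_i=qa_i$. Theorem~\ref{thm:lifting} gives uniformly
bounded linear liftings $s_n$ defined on the spans of $z_1,\ldots,z_n$.
Put
\[
 \Psi_i\mu=\sigma\Bigl(\sum_n\mu(n)\,s_{\max\{n,i\}}z_i\Bigr)
 \qquad(\mu\in\Delta(\NN)).
\]
The argument of $\sigma$ lies in $a_i+V$. So $\Psi_i$ is Lipschitz into
$\ell_1$, its range is bounded in $\ell_p$, and $q\Psi_i\mu=z_i$. For
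sufficiently small constants $b_i>0$, Lemma~\ref{lem:escape} applies to
the map $(b_i\Psi_i)_i$ into $\ell_1(\NN^2)$. We obtain $(\mu_k)$ with
$\min\supp\mu_k\to\infty$ such that $w_i=\lim_k\Psi_i\mu_k$ exists in
$\ell_1$ for every $i$. Then $qw_i=z_i$ and
\[
 \norm{w_i-w_j}_1\leq\Lip(\sigma)\,\sup_n\norm{s_n}\,\norm{z_i-z_j}.
\]
Hence $z_i\mapsto w_i$ extends to a Lipschitz right inverse of $q$. By
Theorem~\ref{thm:gateaux} it has a G\^ateaux derivative somewhere, and
this derivative is a bounded linear right inverse of $q$. Thus $V$ is
complemented, and $\widehat X\simeq V\simeq\ell_1$.

\emph{Small distortions.} Fix $j$ and put $g(t)=G(te_j)/t\in V$ for
$t>0$. Then $D^{-1}\leq\norm{g(t)}_1\leq\norm{g(t)}_p\leq D$. Since
$\norm a_1\leq\norm a_\infty^{1-p}\norm a_p^p$, we get
\[
 \norm{g(t)}_\infty\geq b:=D^{-(1+p)/(1-p)}.
\]
So $g(t)$ is within $\ell_1$-distance $\delta=2(D-b)$ of some $\pm e_i$.
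Choose $D_p>1$ such that $2D\delta<1$ whenever $D\leq D_p$. For such $D$,
continuity of $g$ forces the vector $\pm e_i$ to be independent of $t$.
Hence $v=g(1)$ satisfies
\[
 \norm{F(tv)/t-e_j}_1\leq D\norm{v-g(t)}_1\leq2D\delta\qquad(t>0).
\]
Letting $t\to0$ gives $\norm{v-e_j}_1\leq2D\delta$. Therefore
$\norm q=\sup_j\norm{qe_j}<1$, which forces $V=\ell_1$ and $X=\ell_p$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Besov spaces}

\begin{corollary}
For $s\in\RR$, $d\in\NN$ and $0<p<1<r<\infty$, the real Besov space
$B^s_{p,r}(\mathbb T^d)$ has a unique Lipschitz structure.
\end{corollary}

\begin{proof}
Wavelet expansions identify this space with
$(\bigoplus_n\ell_p^{N_n})_r$ for an unbounded sequence $(N_n)$; see
\cite[Section~1.3]{T}. This sum and $Y_{p,r}$ are isomorphic to
complemented subspaces of each other, so they are isomorphic. Apply
Theorem~\ref{thm:A}.
\end{proof}

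\subsection{The Schur \texorpdfstring{$p$}{p}-property and Lipschitz invariants}

A $p$-Banach space has the \emph{Schur $p$-property} if each bounded,
uniformly separated sequence in it has a subsequence equivalent to the
unit vector basis of $\ell_p$. It is shown in \cite[Section~7]{AAC} that
none of the three properties below is a Lipschitz invariant in general.

\begin{corollary}
Let $X$ and $Y$ be Lipschitz isomorphic $p$-Banach spaces, one of which
is regular. Then $X$ has the Schur $p$-property if and only if $Y$ does.
The same holds for $\ell_p$-saturation and for the absence of
infinite-dimensional Banach subspaces.
\end{corollary}

\begin{proof}
These properties are isomorphic invariants and pass to closed subspaces.
Apply Theorem~\ref{thm:B}.
\end{proof}

Regularity cannot be omitted from Theorem~\ref{thm:B}. By
\cite[Section~7]{AAC}, the Lipschitz-free $p$-space over $\ell_2$
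contains no copy of $\ell_2$, yet it is Lipschitz isomorphic to a space
which does.

\section{Note on what remains open}

\noindent We have not proved that $\ell_p$ has a unique Lipschitz
structure. Our proof identifies each Lipschitz copy of $\ell_p$ with
$V\cap\ell_p$, where $V$ is complemented in $\ell_1$. The projection onto
$V$ comes from convex combinations, and we do not know whether it can be
chosen bounded on $\ell_p$.

\begin{thebibliography}{99}

\bibitem{AAC} F. Albiac, J. L. Ansorena and M. C\'uth, \emph{Structural
consequences of the Schur $p$-property for Lipschitz-free $p$-spaces},
arXiv:2609.10747.

\bibitem{AAC2} F. Albiac, J. L. Ansorena and M. C\'uth, \emph{Isometries
without linear shadows: failure of Figiel's theorem beyond local
convexity}, arXiv:2610.07448.

\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wald,
\emph{Differentiability of Lipschitz curves in $p$-Banach spaces},
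arXiv:2609.26992.

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Lipschitz structure of
quasi-Banach spaces}, Israel J. Math. \textbf{170} (2009), 317--335.

\bibitem{BJLPS} S. Bates, W. B. Johnson, J. Lindenstrauss, D. Preiss and
G. Schechtman, \emph{Affine approximation of Lipschitz functions and
nonlinear quotients}, Geom. Funct. Anal. \textbf{9} (1999), 1092--1127.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear
Functional Analysis, Vol.~1}, Amer. Math. Soc., Providence, 2000.

\bibitem{GK} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach
spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{H} S. Heinrich, \emph{Ultraproducts in Banach space theory},
J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{HM} S. Heinrich and P. Mankiewicz, \emph{Applications of
ultrapowers to the uniform and Lipschitz classification of Banach
spaces}, Studia Math. \textbf{73} (1982), 225--251.

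\bibitem{JLPS} W. B. Johnson, J. Lindenstrauss, D. Preiss and
G. Schechtman, \emph{Almost Fr\'echet differentiability of Lipschitz
mappings between infinite-dimensional Banach spaces}, Proc. London Math.
Soc. \textbf{84} (2002), 711--746.

\bibitem{JZ} W. B. Johnson and M. Zippin, \emph{On subspaces of quotients
of $(\sum G_n)_{l_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math.
\textbf{13} (1972), 311--316.

\bibitem{K84} N. J. Kalton, \emph{Locally complemented subspaces and
$\mathcal L_p$-spaces for $0<p<1$}, Math. Nachr. \textbf{115} (1984),
71--97.

\bibitem{K07} N. J. Kalton, \emph{Coarse and uniform embeddings into
reflexive spaces}, Q. J. Math. \textbf{58} (2007), 393--414.

\bibitem{L} J. Lindenstrauss, \emph{On nonlinear projections in Banach
spaces}, Michigan Math. J. \textbf{11} (1964), 263--287.

\bibitem{P} A. Pe\l czy\'nski, \emph{Projections in certain Banach
spaces}, Studia Math. \textbf{19} (1960), 209--228.

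\bibitem{T} H. Triebel, \emph{Function Spaces and Wavelets on Domains},
European Math. Soc., Z\"urich, 2008.

\end{thebibliography}

\end{document}
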